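\documentclass[12pt, reqno]{amsart}

\usepackage[margin = 1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\haus}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\spt}{\mathrm{spt}\,}
\newcommand{\ip}[2]{\langle #1, #2\rangle}

\begin{document}

\title[Area growth of stable capillary hypersurfaces]{Area growth and a Bernstein theorem for stable capillary hypersurfaces in a half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a connected, properly embedded, stable capillary minimal hypersurface in a half-space has Euclidean area growth whenever its contact angle is not $\pi/2$. This holds in every dimension, with a constant depending only on the dimension and the angle, and it comes from a local a priori estimate. We deduce the stable Bernstein theorem for properly embedded capillary hypersurfaces in $\R^4_+$ and $\R^5_+$, at every angle and with no growth hypothesis. In $\R^6_+$ and $\R^7_+$ we reduce the same statement to the classification of regular stable cones.
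\end{abstract}

\maketitle

This paper concerns capillary minimal hypersurfaces in $\R^{n+1}_+ = \{x_1 > 0\}$, $n \geq 2$, which are stable but need not be graphical or minimizing. Graphs and minimizers obey an area bound by comparison, and this bound is what produces a tangent cone at infinity. For stable hypersurfaces no comparison is available. We show that a contact angle other than $\pi/2$ forces the area bound anyway.

\begin{theorem}\label{thm:growth}
Let $n \geq 2$ and $\theta \in (0,\pi)\setminus\{\pi/2\}$. Let $M^n \subset \overline{\R^{n+1}_+}$ be a smooth, connected, properly embedded, stable capillary minimal hypersurface with contact angle $\theta$, and suppose $0 \in \del M$. Then
\[
\haus^n(M \cap B_R) \leq C(n,\theta)\, R^n \qquad \text{for every } R>0.
\]
\end{theorem}

Let $k_s(\theta)$ be the least $k$ such that $\overline{\R^{k+1}_+}$ contains a non-flat stable capillary minimal cone of angle $\theta$ whose link is compact, smoothly immersed and two-sided. Theorem \ref{thm:growth} leads to the following Bernstein theorem.

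\begin{theorem}\label{thm:bernstein}
Let $\theta \in (0,\pi)$, and let $M^n \subset \overline{\R^{n+1}_+}$ be a smooth, connected, properly embedded, stable capillary minimal hypersurface with contact angle $\theta$ and $\del M \neq \emptyset$. If $n \leq 4$, or if $n \leq 6$ and $n < k_s(\theta)$, then $M$ is a half-plane.
\end{theorem}

Edelen--Li--Zhu \cite{ELZ} proved that entire capillary graphs over $\R^n_+$ are flat for $n \leq k_*(\theta)$, the first dimension of a singular minimizing capillary cone. For stable surfaces, the case $n=2$ is due to \cite{HoSa, LiZhZh, DeDe}. In higher dimensions there are two results closest to ours. Wang--Zhang \cite{WaZh} proved Theorem \ref{thm:bernstein} for $n \leq 4$ and all $\theta$ \emph{assuming} Euclidean area growth; we use their theorem, and Theorem \ref{thm:growth} supplies its hypothesis. Li--Lu--Xia \cite{LiLuXi} need neither growth nor embeddedness, but they require $n = 3$ and $|\cot\theta| < \kappa_* \approx 0.45$.

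Without boundary, complete two-sided stable minimal hypersurfaces are flat for $n = 2$ \cite{dCPe, FiSc, Po}, and for $n = 3,4,5,6$ by \cite{ChLi}, \cite{CLMS}, \cite{Ma}, \cite{HoLiWa} respectively. The absence of an area bound is the central difficulty in the last four works, and to our knowledge no such bound is known for $n \geq 7$. The proof of Theorem \ref{thm:growth} uses none of these theorems. For the one-phase Bernoulli problem, which is the limit $\theta \to 0$, the analogue of Theorem \ref{thm:bernstein} is proved in \cite{CFFS, FeSe, LoZh}.

\begin{remark}
One expects that $k_s(\theta) = k_*(\theta) = 7$ at every angle; see \cite{ChEdLi, FiTsWa}. We do not prove this, so Theorem \ref{thm:bernstein} is conditional for $n = 5, 6$. We also do not treat immersed hypersurfaces, since embeddedness is essential to the argument.
\end{remark}

Theorem \ref{thm:growth} is a consequence of a local estimate, which needs a definition. Put $\Pi = \del\R^{n+1}_+$. Let $B$ be an open ball centered on $\Pi$, or all of $\R^{n+1}$, and let $B^+ = B \cap \{x_1 \geq 0\}$. Consider a smooth, properly embedded minimal hypersurface $M \subset B^+$ with $\del M = M \cap \Pi$, unit normal $\nu$, outer conormal $\eta$, and second fundamental form $A = D\nu$. It has \emph{contact angle} $\theta$ if $\ip{\nu}{e_1} = \cos\theta$ on $\del M$. It is \emph{stable} if
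\begin{equation}\label{eqn:stable}
\int_M |A|^2 w^2 + \int_{\del M} q\, w^2 \leq \int_M |\nabla w|^2, \qquad q = \cot\theta\, A(\eta,\eta),
\end{equation}
for all compactly supported $w$, which need not vanish on $\del M$. We call such an $M$ a \emph{stable capillary boundary in $B$} if, in addition, it is the relative boundary in $B^+$ of a relatively open set $E$ which lies locally on one side of $M$, with $\nu$ pointing out of $E$.

A connected, properly embedded $M$ separates the simply connected set $B^+$, so for connected $M$ the last condition is automatic. In particular, each component of $M \cap B'$ is a stable capillary boundary in any smaller ball $B'$ centered on $\Pi$.

\begin{theorem}\label{thm:local}
Let $n \geq 2$ and $\theta \in (0,\pi)\setminus\{\pi/2\}$. There are constants $\delta, C > 0$, depending only on $n$ and $\theta$, with the following property. If $M$ is a stable capillary boundary in $B_1$ and $0 \in \del M$, then for all $r \leq \delta$,
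\[
C^{-1} r^{n-1} \leq \haus^{n-1}(\del M \cap B_r) \leq C r^{n-1}, \qquad \haus^n(M \cap B_r) \leq C r^n.
\]
\end{theorem}

Here is the idea, for $\theta < \pi/2$. Over a short segment of the wetted region $E \cap \Pi$, the two sheets of $M$ that start at its endpoints lean towards each other. They cannot cross, so they must bend, and stability controls this bending by the \emph{capacity} of $\del M$ in $M$. Conversely, if $v$ is harmonic on $M$ and constant on $\del M$, then $|\nabla v|$ satisfies the Robin condition of \eqref{eqn:stable} exactly. Stability therefore also controls the capacity by the area of $\del M$. The two inequalities close up and bound both quantities. The same test function gives a Poincar\'e inequality which needs no area bound. With it we find one small ball containing a nearly flat sheet. This sheet shields the ball from other sheets, and a barrier carries the resulting area bound back to the origin.

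Several ingredients have precedents. Counting crossings along lines and then absorbing, as in \cite{Si97}, is the scheme of Cinti--Serra--Valdinoci \cite{CiSeVa} for stable nonlocal minimal surfaces. Testing stability with the gradient of a harmonic function goes back to \cite{ScYa, CaShZh}. Lemma \ref{lem:barrier} is a quantitative form of the maximum principles of \cite{SoWh, Wh}. Lemma \ref{lem:tilt} is a variant of the capillary Schoen inequality and sheeting theorem of \cite{WaZh}, which build on \cite{ScSi, Be}; we include a short proof.

\vspace{3mm}

Section \ref{sec:proofs} proves Theorems \ref{thm:local} and \ref{thm:growth}, and Theorem \ref{thm:bernstein} for $n \leq 4$. Section \ref{sec:further} gives the reduction to cones for $n \leq 6$, and examples showing why the hypotheses of Theorem \ref{thm:local} are needed.

\section{Proofs of Main Theorems}\label{sec:proofs}

Passing to the complement of $E$ exchanges $\theta$ and $\pi - \theta$. So, unless stated otherwise, we assume
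\[
0 < \theta < \pi/2, \qquad c = \cos\theta > 0, \qquad s = \sin\theta,
\]
and $M$ denotes a stable capillary boundary in $B$. Constants $C$ depend only on $n, \theta$; a subscript indicates further dependence. All balls are centered on $\Pi$. We abbreviate $|S| = \haus^n(S)$ and $|\del S| = \haus^{n-1}(\del S)$, and integrals with no stated domain are over $M$. A \emph{cutoff between $B_r$ and $B_R$} is a smooth $\psi$ with compact support in $B_R$ such that $0 \leq \psi \leq 1$, $\psi = 1$ on $B_r$, and $|D\psi| \leq 2/(R-r)$. The lemmas are stated at unit scale and used at all scales.

Set $z = \ip{\nu}{e_1}$, $p = \nabla x_1$, $\phi = 1 - cz$ and $L = \Delta + |A|^2$. Then $\mathrm{div}\, p = 0$, $|p|^2 = 1 - z^2$ and $L\nu = 0$, so $L\phi = |A|^2$. Along $\del M$ we have $\eta = -p/s = (c\nu - e_1)/s$, and $\eta$ is a principal direction because $z$ is constant there. Hence on $\del M$,
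\begin{equation}\label{eqn:bc}
\del_\eta \phi = q\phi, \qquad \del_\eta \ip{\nu}{e} = q \ip{\nu}{e} \ \text{ for } e \in \Pi, \qquad \mathrm{div}_{\del M}\, \eta = -q.
\end{equation}

\begin{lemma}\label{lem:basic}
Let $w \in W^{1,2}(M)$ have compact support, let $S \subset M$ be measurable, and let $B_r(x) \subset B_R(x) \subset B$. Then
\begin{enumerate}
\item $s\int_{\del M} |w| \leq \int |\nabla w|$;
\item $\int_S w^2 \leq C|S|^{1/n} \int (|\nabla w|^2 + w^2)$;
\item $\int |A|^2 w^2 \leq C \int |\nabla w|^2$;
\item $|M \cap B_r(x)| \geq r^n/C$ if $x \in \del M$;
\item $r^{-n}|M \cap B_r(x)| \leq R^{-n}|M \cap B_R(x)| + C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), integrate $\mathrm{div}(|w| p)$. The Michael--Simon inequality \cite{MiSi} and (1) give
\[
\|w\|_{L^{n/(n-1)}} \leq C\int |\nabla w| + C \int_{\del M}|w| \leq C \int |\nabla w|.
\]
Applied to $w^2$, this gives (2) by H\"older's inequality. It also gives $m^{(n-1)/n} \leq Cm'$ a.e.\ for $m(r) = |M \cap B_r(x)|$, and hence (4). Putting $\phi w$ in \eqref{eqn:stable} yields $\int \phi |A|^2 w^2 \leq \int \phi^2|\nabla w|^2$, which implies (3). Finally, (5) follows from the monotonicity of $r^{-n}(|M \cap B_r(x)| - c\,|E \cap \Pi \cap B_r(x)|)$; see \cite{KaTo}.
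\end{proof}

For $\overline{B_r(x)} \subset B$, let $\cF(B_r(x))$ be the set of $v \in W^{1,2}(M \cap B_r(x))$ such that $0 \leq v \leq 1$, and $v = 1$ on $\del M \cap B_r(x)$. We will compare the scale-invariant quantities
\[
b(x,r) = \frac{|\del M \cap B_r(x)|}{r^{n-1}}, \qquad
\cC(x,r) = \inf_{v \in \cF(B_r(x))} \frac{1}{r^{n}}\int_{M \cap B_r(x)} \big( r^2|\nabla v|^2 + v^2 \big).
\]
Given $f \in \cF(B_r)$ and $\lambda \geq 0$, the \emph{$\lambda$-replacement} of $f$ is the minimizer $v$ of $\int_{M \cap B_r}(|\nabla v|^2 + \lambda v^2)$ subject to $v - f \in W^{1,2}_0((M \setminus \del M) \cap B_r)$. It belongs to $\cF(B_r)$, is smooth up to $\del M \cap B_r$, and solves $\Delta v = \lambda v$.

The next lemma is where embeddedness and the condition $c > 0$ are decisive.

\begin{lemma}\label{lem:slice}
If $\overline{B_1} \subset B$, then $b(0,1/2) \leq \eps\, \cC(0,1) + C_\eps$ for every $\eps > 0$.
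\end{lemma}

\begin{proof}
Let $v \in \cF(B_1)$. After passing to its $1$-replacement, we may assume $v$ is smooth. Let $\psi$ be a cutoff between $B_{3/4}$ and $B_1$, and put $X = \psi v\, \nu$. Then $X = \nu$ on $\del M \cap B_{3/4}$, and Lemma \ref{lem:basic}(3) gives
\begin{equation}\label{eqn:X}
\int |\nabla X|^2 = \int |\nabla (\psi v)|^2 + |A|^2 (\psi v)^2 \leq C\int_{M \cap B_1} (|\nabla v|^2 + v^2).
\end{equation}

Set $\sigma = s/\sqrt n$ and $\tau = \frac12\min\{c,\sigma\}$. The $2n$ sets
\[
G = \{x \in \del M \cap B_{1/2} : \ip{\nu(x)}{e} \geq \sigma\}, \qquad e = \pm e_2, \ldots, \pm e_{n+1},
\]
cover $\del M \cap B_{1/2}$. Fix one of them, and think of $e$ as pointing to the right. By Sard's theorem, almost every line $\ell \subset \Pi$ parallel to $e$ is transverse to $\del M$. Take such a line, and let $P = \ell + [0,\infty)e_1$. Wherever $z > 0$, the slice $M \cap P$ is locally a graph over an interval of $\ell$, with slope $-\ip{\nu}{e}/z$.

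Each $x \in G \cap \ell$ is the right endpoint of a component $I$ of $E \cap \ell$. Suppose $I$ has length at most $t$, where $t \leq c/20$. We claim that
\begin{equation}\label{eqn:bend}
\int_{M \cap (I + [0,\infty)e_1)} |\nabla X|^2 \, d\haus^1 \geq \frac{1}{Ct}.
\end{equation}
The left endpoint $x'$ of $I$ lies in $\del M$, and $\ip{\nu(x')}{e} < 0$ because $\nu$ points out of $E$. So the arcs of $M \cap P$ issuing from $x$ and from $x'$ both start out over $I$. Follow each arc for as long as it lies over $\overline I$ and $\nu$ is at distance less than $\tau$ from its initial value. On these arcs $z > c/2$. Hence they are graphs of slope at most $2/c$, they have length at most $Ct$, and they stay in $B_{3/4}$. They cannot return to $\Pi$ at a point of $I$, since $I \subset E$.

Suppose both arcs extend over all of $\overline I$, as graphs of functions $g$ (from $x$) and $\tilde g$ (from $x'$). On the first arc $\ip{\nu}{e} > 0$, so $g$ is strictly decreasing. Thus $g > 0 = \tilde g$ at $x'$, while $g = 0 \leq \tilde g$ at $x$, and so the arcs meet. Since $M$ is embedded and is transverse to $P$ along the arcs, the set $\{g = \tilde g\}$ is open and closed in $\overline I$. Then $g \equiv \tilde g$, which fails at $x'$.

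By properness, one of the arcs therefore ends at a point where $\nu$ is at distance exactly $\tau$ from its initial value $\nu_0$. There $X$ is a non-negative multiple of $\nu$, so $|X - \nu_0| \geq \tau/2$. As $X = \nu_0$ at the start of the arc, \eqref{eqn:bend} follows from Cauchy--Schwarz.

Distinct points of $G \cap \ell$ have disjoint intervals, and at most $2/t$ of these intervals are longer than $t$. Hence
\[
\#(G \cap \ell) \leq \frac 2t + Ct \int_{M \cap P}|\nabla X|^2\, d\haus^1.
\]
Now integrate over the lines $\ell$ that meet $B_{1/2}$. The projection of $G$ along $e$ has Jacobian $\ip{\nu}{e}/s \geq n^{-1/2}$, and the projection of $M$ onto $\{e_1,e\}^\perp$ is $1$-Lipschitz. So the area and coarea formulas give $\haus^{n-1}(G) \leq C/t + Ct\int|\nabla X|^2$. To finish, use \eqref{eqn:X} and take $t$ small.
\end{proof}

\begin{lemma}\label{lem:bochner}
Let $v$ be smooth on $M \cap B_r$, constant on $\del M \cap B_r$, and satisfy $\Delta v = \lambda v$ with $\lambda \geq 0$. Then for every smooth $\psi$ with compact support in $B_r$,
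\[
\int \big|\nabla (\psi|\nabla v|)\big|^2 \leq C\int |\nabla v|^2|\nabla\psi|^2 + C\lambda^2 \int v^2\psi^2.
\]
\end{lemma}

\begin{proof}
Write $w = |\nabla v|$. On $\del M$ we have $\nabla v = (\del_\eta v)\eta$, and \eqref{eqn:bc} gives $\lambda v = \nabla^2 v(\eta,\eta) - q\,\del_\eta v$. Together with the Bochner and Gauss equations, this shows
\begin{align*}
\tfrac12 \Delta w^2 &\geq |\nabla^2 v|^2 - |A|^2w^2 + \lambda w^2 && \text{on } M,\\
\tfrac12 \del_\eta w^2 &= q w^2 + \lambda v\,\del_\eta v && \text{on } \del M.
\end{align*}
Integrate the first line against $\psi^2$, and add \eqref{eqn:stable} for the test function $w\psi$. The terms containing $|A|^2$, $q$ and $\ip{\nabla w}{\nabla\psi}$ cancel, which leaves
\[
\int \big(|\nabla^2 v|^2 - |\nabla w|^2 + \lambda w^2\big)\psi^2 \leq \int w^2|\nabla\psi|^2 + \lambda\int_{\del M}\psi^2 v\,\del_\eta v.
\]
By the divergence theorem, the last term is at most $\int (\lambda w^2\psi^2 + 2\lambda^2v^2\psi^2 + w^2|\nabla\psi|^2)$. Where $w>0$, take an orthonormal frame whose first vector is $\nabla v/w$. Then $|\nabla w|^2 = \sum_j v_{1j}^2$, and
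\[
|\nabla^2v|^2 - |\nabla w|^2 \geq \sum_{j>1}v_{1j}^2 + \frac{(\lambda v - v_{11})^2}{n-1} \geq \frac{1}{2n}|\nabla w|^2 - \lambda^2v^2.
\]
The resulting inequality also holds a.e.\ on $\{w = 0\}$, since $\nabla w = 0$ a.e.\ there. Thus $\frac1{2n}\int|\nabla w|^2\psi^2 \leq 2\int w^2|\nabla\psi|^2 + 3\lambda^2\int v^2\psi^2$, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:cap}
If $\overline{B_1} \subset B$, then $\cC(0,1/4) \leq \eps\,\cC(0,1) + C_\eps\, b(0,1)$ for every $\eps > 0$.
\end{lemma}

\begin{proof}
Take $f \in \cF(B_1)$ and put $K = \int_{M \cap B_1}(|\nabla f|^2 + f^2)$. Let $v$ be the $\lambda$-replacement of $f$, where $\lambda \geq 1$. Then $\int_{M \cap B_1} (|\nabla v|^2 + \lambda v^2) \leq \lambda K$. Lemmas \ref{lem:basic}(1) and \ref{lem:bochner} give $\int_{\del M \cap B_{3/4}}|\nabla v|^2 \leq C\lambda^2K$, so that
\[
\Phi := \int_{\del M \cap B_{3/4}}|\nabla v| \leq C\lambda\sqrt{b(0,1)K}.
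\]
For any cutoff $\psi$ supported in $B_{3/4}$, testing the equation with $\psi^2v$ gives
\[
\int|\nabla(\psi v)|^2 + \lambda\int\psi^2v^2 \leq \Phi + \int v^2|\nabla\psi|^2.
\]
A cutoff between $B_{1/2}$ and $B_{3/4}$ shows that $\int_{M \cap B_{1/2}}v^2 \leq \Phi + CK/\lambda$. A cutoff between $B_{1/4}$ and $B_{1/2}$ then shows that $\cC(0,1/4) \leq C(\Phi + K/\lambda)$. Take $\lambda$ large, apply Young's inequality to $\Phi$, and minimize over $f$.
\end{proof}

The following Poincar\'e inequality says that a large piece of $M$ cannot be joined to $\del M$ only through a set of small capacity. It assumes no bound on the area.

\begin{lemma}\label{lem:poincare}
There is $\eps_0(n,\theta) > 0$ with the following property. Suppose $\overline{B_1} \subset B$, and let $M^*$ be the union of the components of $M \cap B_{1/2}$ which meet $\del M$. If $v \in \cF(B_1)$ satisfies
\[
\eps^2 := \Big(\int_{M \cap B_1}|\nabla v|^2\Big)\Big(1 + \int_{M \cap B_1}v^2\Big) \leq \eps_0^2,
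\]
then $|M^* \cap \{v \leq 1/2\}| \leq C\eps$.
\end{lemma}

\begin{proof}
For $f \in \cF(B_r)$ set
\[
J(f,r) = \int_{M \cap B_r}|\nabla f|^2 + |\{0<f<1\} \cap B_r|.
\]
Call the two factors in the hypothesis $D$ and $V$. We may assume $0 < D \leq 1$. Let $k = \lceil\sqrt{V/D}\,\rceil$, and consider the truncations $\min\{1, (2kv - k - i)_+\} \in \cF(B_1)$ for $i = 0, \ldots, k-1$. Their values of $J(\cdot, 1)$ add up to at most $4k^2D + 4V$. So one of them, say $f_0$, has $J(f_0,1) \leq C\eps$. Note that $f_0 = 0$ on $\{v \leq 1/2\}$.

Let $r_j = \frac12 + 2^{-j-1}$. Given $f_j \in \cF(B_{r_j})$, put $J_j = J(f_j,r_j)$, let $u$ be the $0$-replacement of $f_j$, and define
\[
f_{j+1} = \min\{1,(3u-1)_+\} \in \cF(B_{r_{j+1}}).
\]
Both $u$ and $g = u - f_j$ have Dirichlet energy at most $J_j$. Since $g \in W^{1,2}_0$, the first variation formula gives $n\int g^2 = -2\int g\ip{x}{\nabla g}$, and so $\int g^2 \leq J_j$. At a point where $\frac16 < u < \frac56$, or where $f_{j+1} \neq f_j$, we have either $0 < f_j < 1$ or $|g| > \frac16$. Therefore
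\begin{equation}\label{eqn:small-sets}
|\{\tfrac16 < u < \tfrac56\}| + |\{f_{j+1} \neq f_j\}| \leq CJ_j.
\end{equation}

Let $S = \{\frac13 < u < \frac23\}$, and let $\psi$ be a cutoff between $B_{r_{j+1}}$ and $B_{r_j}$. Fix a smooth function $\beta$ with support in $(\frac16,\frac56)$ and equal to $1$ on $[\frac13,\frac23]$. Then
\[
J_{j+1} \leq 9\int_S(\psi|\nabla u|)^2 + \int_S(\psi\beta(u))^2.
\]
By Lemma \ref{lem:bochner} and \eqref{eqn:small-sets}, both $\psi|\nabla u|$ and $\psi\beta(u)$ have squared $W^{1,2}$ norm at most $C4^jJ_j$. So Lemma \ref{lem:basic}(2) gives
\[
J_{j+1} \leq C|S|^{1/n}4^jJ_j \leq C4^jJ_j^{1+1/n}.
\]
If $\eps_0$ is small, it follows by induction that $J_j \leq 4^{-nj}J_0$.

By \eqref{eqn:small-sets}, the $f_j$ now converge in $W^{1,2}(M \cap B_{1/2})$ to a function $f$ with $\nabla f = 0$ and with trace $1$ on $\del M$. Hence $f = 1$ on $M^*$, and
\[
|M^* \cap \{v \leq 1/2\}| \leq |\{f \neq f_0\}| \leq C\sum_j J_j \leq C\eps. \qedhere
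\]
\end{proof}

We can now prove the boundary estimates of Theorem \ref{thm:local}.

\begin{lemma}\label{lem:ahlfors}
Suppose $B_5 \subset B$. Then $\cC(0,1) + b(0,1) \leq C$. If moreover $0 \in \del M$, then:
\begin{enumerate}
\item $b(0,1) \geq 1/C$;
\item for every finite Borel measure $\mu$ on $B_1$ there is $y \in \del M \cap B_{1/8}$ such that $\mu(B_r(y)) \leq C\mu(B_1)r^{n-1}$ for all $r \leq 1/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:cap}, and then Lemma \ref{lem:slice} with a much smaller parameter. For every $\eps > 0$ this gives
\begin{equation}\label{eqn:absorb}
\cC(x,r/8) \leq \eps\,\cC(x,r) + C_\eps \qquad \text{whenever } \overline{B_r(x)} \subset B.
\end{equation}
Let $Q = \sup\{\cC(x,r) : B_{2r}(x) \subset B_4\}$. The competitor $v = 1$ gives $\cC(x,r) \leq r^{-n}|M \cap B_r(x)|$. Since $M$ is smooth and $M \cap \overline{B_4}$ is compact, $Q$ is finite.

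Given $B_{2r}(x) \subset B_4$, cover $\Pi \cap B_r(x)$ by at most $C$ balls $B_{r/32}(x_i)$ with $x_i \in B_r(x)$. If $v_i \in \cF(B_{r/16}(x_i))$ and $\psi_i$ is a cutoff between $B_{r/32}(x_i)$ and $B_{r/16}(x_i)$, then $\max_i\psi_iv_i \in \cF(B_r(x))$. Using \eqref{eqn:absorb} and $B_r(x_i) \subset B_4$, we find
\[
\cC(x,r) \leq C\max_i\cC(x_i,r/16) \leq C\eps Q + C_\eps.
\]
Fixing $\eps$ small yields $Q \leq C$. In particular $\cC(0,1)$ and $\cC(0,2)$ are bounded, and Lemma \ref{lem:slice} then bounds $b(0,1)$.

Now let $0 \in \del M$. If $\cC(0,1/4)$ were very small, then Lemma \ref{lem:poincare}, applied in $B_{1/4}$ to an almost optimal $v$, would show that the component of $M \cap B_{1/8}$ through $0$ has very small area. (Here we also use $|\{v > 1/2\}| \leq 4\int v^2$.) This contradicts Lemma \ref{lem:basic}(4) for that component. So $\cC(0,1/4) \geq 1/C$, and (1) follows from Lemma \ref{lem:cap}.

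For (2), suppose that each $y \in \del M \cap B_{1/8}$ has a radius $r \leq 1/8$ with $\mu(B_r(y)) > K\mu(B_1)r^{n-1}$. Vitali's lemma covers $\del M \cap B_{1/8}$ by balls $B_{5r_i}(y_i)$ with $\sum r_i^{n-1} \leq 1/K$. The upper bound for $b$ then gives $|\del M \cap B_{1/8}| \leq C/K$, so $K \leq C$ by (1).
\end{proof}

To pass from $\del M$ to $M$, we need to transport area bounds along $\Pi$.

\begin{lemma}\label{lem:barrier}
\begin{enumerate}
\item For each $\rho \in (0,1/4)$ there is $\delta > 0$ with the following property. If $S \subset B_1^+$ is any properly embedded minimal hypersurface with $\del S \subset \Pi$, and $y \in \Pi \cap \overline{B_{1/4}}$, then
\[
|S \cap B_\delta| \leq C_\rho\big(|S \cap B_\rho(y)| + |\del S \cap B_{7/8}|\big).
\]
\item Suppose $B_1 \subset B$ and $0 \in \del M$, and that $|\nu - \nu(0)| \leq s/2$ on the component $N$ of $M \cap B_1$ through $0$. If $S$ is any union of other components of $M \cap B_1$, then $|S \cap B_\delta| \leq C|\del S \cap B_{7/8}|$ for some $\delta(n,\theta)>0$.
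\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $x = (x_1,x')$. Let $\gamma(x')$ be a smooth function which equals $|x'-y|^{-n} - 2^n$ for $|x'-y| \geq \rho/2$ and is positive elsewhere. Put $\varphi = t\gamma - x_1$, where $t = t(n,\rho) > 0$ is small. Then $\{\varphi \geq 0, x_1 \geq 0\}$ is a compact subset of $B_{7/8}$, and its part outside $B_\rho(y)$ lies over the annulus $\rho/2 \leq |x'-y| \leq 1/2$. On this annulus the Euclidean Laplacian of $\gamma$ is at least $1$. The horizontal part of the normal of $S$ has length $|p|$. So on $S \cap \{\varphi > 0\} \setminus B_\rho(y)$,
\[
\Delta\varphi \geq t(1 - K|p|^2), \qquad |\nabla\varphi| \geq |p| - Kt, \qquad \varphi \leq Kt,
\]
where $K = K(n,\rho)$. Treating the cases $K|p|^2 \leq \frac12$ and $K|p|^2 > \frac12$ separately, we see that for small $t$,
\[
\tfrac12\Delta\varphi^2 = \varphi\Delta\varphi + |\nabla\varphi|^2 \geq \tfrac t2\varphi \qquad \text{on } S \cap \{\varphi>0\} \setminus B_\rho(y).
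\]
Integrating $\mathrm{div}(\varphi_+\nabla\varphi)$ over $S$ gives $\int_S\varphi_+ \leq C_\rho(|S \cap B_\rho(y)| + |\del S \cap B_{7/8}|)$. Finally, $\varphi \geq 1/C_\rho$ on a small ball $B_\delta$.

(2) Write $N = \del E_N$ and $\nu(0) = ce_1 + se$, with $e \in \Pi$. If $x \in B_1^+$ and $\ip{x}{\nu(0)} > \frac s2|x|$, then $\ip{x}{\nu} > 0$ everywhere on $N$. So the segment from $0 \in N$ to $x$ leaves $E_N$ at each point where it meets $N$, which forces $x \notin \overline{E_N}$. In the same way, $\ip{x}{\nu(0)} < -\frac s2|x|$ implies $x \in E_N$. Hence $S \cap E_N$ misses $B_{s/16}(e/4)$, and $S \setminus E_N$ misses $B_{s/16}(-e/4)$. Each of these two sets is a union of components of $S$, so we may apply (1) to each.
\end{proof}

It remains to find a nearly flat sheet. Two capillary half-planes can touch along their common boundary, so we measure tilt by a function with two zeros. For a unit vector $e \in \Pi$, let $\nu''$ be the projection of $\nu$ onto $\{e_1,e\}^\perp$, and set
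\[
F_e = \big(|\nu''|^2 + \kappa(z-c)^2\big)^{1/2}.
\]
The constant $\kappa(n,\theta) \in (0,1]$ is chosen in the next proof. The function $F_e$ vanishes exactly where $\nu = ce_1 \pm se$. We fix $\tau_0(n,\theta) > 0$ so that $F_e \leq \tau_0$ forces $\nu$ to be within $s/4$ of one of these two vectors. On a connected set where $F_e \leq \tau_0$, the oscillation of $\nu$ is then at most $s/2$.

\begin{lemma}\label{lem:tilt}
For each $\tau > 0$ there is $\eps(n,\theta,\tau) > 0$ such that if $B_1 \subset B$ and $\int_{M \cap B_1}F_e^2 \leq \eps$, then $F_e \leq \tau$ on $M \cap B_{1/2}$.
\end{lemma}

\begin{proof}
Write $F = F_e$, $\zeta = z - c$ and $\Psi = (\nu'',\sqrt\kappa\,\zeta)$, so that $F = |\Psi|$. We first show that, for suitable $\kappa$ and some $\delta_0(n,\theta) > 0$, at points where $F > 0$ we have
\begin{equation}\label{eqn:schoen}
LF \geq \delta_0|A|^2 \ \text{ on } M, \qquad \del_\eta F = qF \ \text{ on } \del M.
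\end{equation}
The boundary condition follows from \eqref{eqn:bc}, since $\zeta = 0$ on $\del M$. As $L\nu'' = 0$ and $L\zeta = -c|A|^2$,
\[
F\,LF = |\nabla\Psi|^2 - |\nabla F|^2 - \kappa c\zeta|A|^2.
\]
At a given point write $\nu'' = a\omega$, with $\omega \in \{e_1,e\}^\perp$ a unit vector. Let $\xi_3,\ldots,\xi_n$ be an orthonormal basis of $\{e_1,e,\omega\}^\perp \subset TM$. The vector $ae_1 - \zeta\omega$ has normal component $ca$, so its tangential part $Y$ satisfies $|Y|^2 = s^2a^2 + \zeta^2 \geq s^2F^2$. Put $\xi_2 = Y/|Y|$, and complete to an orthonormal basis of $TM$ with $\xi_1$. Set $\alpha = |A\xi_2|^2$ and $\beta = \sum_{i \geq 3}|A\xi_i|^2$. By Lagrange's identity,
\[
|\nabla\Psi|^2 - |\nabla F|^2 = \beta + \kappa\,\frac{|AY|^2}{F^2} \geq \beta + \kappa s^2\alpha.
\]
Since $A_{11} = -A_{22} - \sum_{i \geq 3}A_{ii}$, we have $|A|^2 \leq (2+t)\alpha + C_t\beta$ for every $t > 0$. Also $c\zeta \leq c(1-c) = s^2c/(1+c)$. Therefore
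\[
F\,LF \geq \kappa s^2\Big(1 - \frac{(2+t)c}{1+c}\Big)\alpha + (1 - \kappa C_t)\beta.
\]
Both coefficients are positive if we take $t < (1-c)/c$ and then $\kappa$ small. As $F$ is bounded, \eqref{eqn:schoen} follows.

Let $k = \frac12\min\{\delta_0,\tau\}$ and $r_j = \frac12 + 2^{-j-1}$, and set
\[
w_j = \big(F - k(1-2^{-j-1})\phi\big)_+, \qquad I_j = \int_{M \cap B_{r_j}}w_j^2.
\]
Where $w_j > 0$ we have $Lw_j \geq \frac12\delta_0|A|^2$ and $\del_\eta w_j = qw_j$. Let $\psi$ be a cutoff between $B_{r_{j+1}}$ and $B_{r_j}$. Testing \eqref{eqn:stable} with $w_j\psi$ gives $\int w_j|A|^2\psi^2 \leq C4^jI_j$. On $S = \{w_{j+1} > 0\} \cap B_{r_j}$ we have $w_j \geq (1-c)k2^{-j-2}$ and $|\nabla w_{j+1}| \leq C|A|$. Hence $|S| \leq C_\tau4^jI_j$ and $\int|\nabla(w_{j+1}\psi)|^2 \leq C_\tau8^jI_j$. By Lemma \ref{lem:basic}(2),
\[
I_{j+1} \leq C_\tau32^jI_j^{1+1/n}.
\]
If $\eps$ is small then $I_j \to 0$, which means that $F \leq k\phi \leq \tau$ on $M \cap B_{1/2}$.
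\end{proof}

We will use the Schoen--Simon theorem \cite{ScSi} in the following form. In an open set of $\R^{n+1}$, a sequence of smooth, properly embedded, two-sided, stable minimal hypersurfaces without boundary and with bounded area has a subsequence that converges as varifolds. Away from a closed set of dimension at most $n-7$ (empty if $n \leq 6$), the support of the limit is a smooth embedded hypersurface, and the convergence is smooth with finite multiplicity.

\begin{lemma}\label{lem:eps}
For all $\Lambda, \tau > 0$ there are $\eps, \rho > 0$, depending also on $n,\theta$, with the following property. If $\overline{B_1} \subset B$, $0 \in \del M$, and
\[
|M \cap B_1| \leq \Lambda, \qquad \int_{M \cap B_1}|A|^2 \leq \eps,
\]
then $F_e \leq \tau$ on $M \cap B_\rho$ for some unit vector $e \in \Pi$.
\end{lemma}

\begin{proof}
Suppose $M_j$ is a counterexample with $\eps = \rho = 1/j$, and define $M_j^*$ as in Lemma \ref{lem:poincare}. Apply that lemma to $v = (1 - |z-c|/t)_+$, for each fixed $t > 0$. Since $|\nabla z| \leq |A|$, we obtain
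\begin{equation}\label{eqn:z}
\int_{M_j^*}(z-c)^2 \to 0.
\end{equation}
Let $\psi$ be a cutoff between $B_{1/2}$ and $B_1$. Integrating $\mathrm{div}((t-x_1)_+\psi p)$ over $M_j$ and using Lemma \ref{lem:basic}(1) gives $\int_{M_j \cap \{x_1<t\}}\psi|p|^2 \leq Ct\Lambda$. Together with \eqref{eqn:z}, this shows that
\begin{equation}\label{eqn:layer}
\limsup_{j \to \infty} |M_j^* \cap \{x_1 < t\}| \leq Ct\Lambda.
\end{equation}

Apply the Schoen--Simon theorem to $M_j^*$ in $U = B_{1/2} \cap \R^{n+1}_+$. The regular part of the limit is totally geodesic, and the singular set is too small to disconnect a hyperplane. So the support of the limit is a disjoint union of sets $P \cap U$, with $P$ a hyperplane. By \eqref{eqn:z}, each $P$ has a unit normal with first component $c$. By the area bound, only finitely many of the sets $P \cap U$ meet $B_{1/4}$. Choose $\rho_0<1/8$ so that all those meeting $B_{2\rho_0}$ have $0 \in P$.

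Two such hyperplanes through $0$ can be disjoint in $U$ only if they have the same trace on $\Pi$. So there is a unit vector $e \in \Pi$ such that each of them has normal $ce_1 \pm se$. By \eqref{eqn:z} and \eqref{eqn:layer}, $\int_{M_j^* \cap B_{\rho_0}}F_e^2 \to 0$. Lemma \ref{lem:tilt}, applied to each component of $M_j^*$, shows that $F_e \leq \min\{\tau,\tau_0\}$ on $M_j^* \cap B_{\rho_0/2}$ for large $j$.

The remaining part $(M_j \setminus M_j^*) \cap B_{\rho_0/2}$ has no boundary. By Lemma \ref{lem:barrier}(2), it misses $B_{\delta\rho_0/2}$. Thus $F_e \leq \tau$ on $M_j \cap B_{\delta\rho_0/2}$ for large $j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
The estimates for $\del M$ are contained in Lemma \ref{lem:ahlfors}. By scaling, it remains to show that $|M \cap B_{1/C}| \leq C$ whenever $B_5 \subset B$ and $0 \in \del M$. All radii chosen below depend only on $n$ and $\theta$.

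\emph{Step 1: a component of bounded area.} By Lemma \ref{lem:ahlfors} there is a smooth $v \in \cF(B_1)$ with $\int_{M \cap B_1}(|\nabla v|^2 + v^2) \leq C$. Part (2) of that lemma gives a point $y \in \del M \cap B_{1/8}$ with
\[
\int_{M \cap B_r(y)}(|\nabla v|^2 + v^2) \leq Cr^{n-1} \qquad \text{for all } r \leq 1/8.
\]
Let $m(r) = \int_{M \cap B_r(y)}v^2$. Integrating the tangential divergence of $v^2(x-y)$ gives, for a.e.\ $r \leq 1/8$,
\[
n\,m(r) \leq r\,m'(r) + r\int_{M \cap B_r(y)}|\nabla (v^2)| + r\,|\del M \cap B_r(y)| \leq r\,m'(r) + Cr^n.
\]
Hence $r^{-n}m(r) \leq C\log(1/r)$. After rescaling $B_r(y)$ to unit size, the quantity $\eps^2$ of Lemma \ref{lem:poincare} is therefore at most $Cr\log(1/r)$. Fix $r_0 \leq 1/8$ for which this is below $\eps_0^2$. Then the component $N$ of $M \cap B_{r_0/2}(y)$ through $y$ satisfies
\[
|N| \leq 4m(r_0) + |N \cap \{v \leq 1/2\}| \leq C.
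\]

\emph{Step 2: a nearly flat sheet.} The component $N$ is a stable capillary boundary in $B_{5r_1}(y)$, where $r_1 = r_0/10$. By Lemma \ref{lem:basic}(3), $\int_{N \cap B_{r_1}(y)}|A|^2 \leq C$. Lemmas \ref{lem:ahlfors}(2) and \ref{lem:basic}(5), applied to $N$, give a point $y' \in \del N \cap B_{r_1/8}(y)$ such that
\[
r^{2-n}\int_{N \cap B_r(y')}|A|^2 \leq Cr, \qquad r^{-n}|N \cap B_r(y')| \leq C \qquad \text{for all } r \leq r_1/8.
\]
So Lemma \ref{lem:eps}, with $\tau = \tau_0$, applies to $N$ at a fixed small scale. We obtain a radius $\rho$ such that $|\nu - \nu(y')| \leq s/2$ on the component $N' \subset N$ of $M \cap B_\rho(y')$ through $y'$.

\emph{Step 3: the other sheets.} Apply Lemma \ref{lem:barrier}(2) in $B_\rho(y')$, with $S$ the union of all components other than $N'$. Since $|N'| \leq C$ and $|\del M \cap B_1| \leq C$, we get $|M \cap B_{\delta\rho}(y')| \leq C$. Now $y' \in B_{1/4}$, so Lemma \ref{lem:barrier}(1) with $S = M \cap B_1$ gives $|M \cap B_{1/C}| \leq C$.
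\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Being connected, $M$ is a stable capillary boundary in $\R^{n+1}$. Apply Theorem \ref{thm:local} to $(\delta/R)M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bernstein}]
If $\theta = \pi/2$, reflect $M$ across $\Pi$. The result is a complete two-sided minimal hypersurface. It is stable, as one sees by splitting a test function into its even and odd parts. Since $n \leq 6$, it is flat by \cite{FiSc, ChLi, CLMS, Ma, HoLiWa}.

If $\theta \neq \pi/2$, then $M$ has Euclidean area growth by Theorem \ref{thm:growth}. The Bernstein theorem of Wang--Zhang \cite{WaZh} states that, for $n \leq 4$ and every $\theta \in (0,\pi)$, a complete embedded stable capillary minimal hypersurface in $\overline{\R^{n+1}_+}$ with Euclidean area growth is flat. This settles the case $n \leq 4$. The remaining case is Theorem \ref{thm:cones} below.
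\end{proof}

\section{Further Remarks}\label{sec:further}

\subsection{Reduction to cones}

With the area bound in hand, the lemmas above allow a dimension reduction in the spirit of \cite{ScSi, WaZh}. The corresponding reduction for the one-phase problem is due to \cite{LoZh}.

\begin{theorem}\label{thm:cones}
Let $M$ be as in Theorem \ref{thm:growth}. If $n \leq 6$ and $n < k_s(\theta)$, then $M$ is a half-plane.
\end{theorem}

\begin{proof}
As before assume $\theta < \pi/2$. Write $\mathbf v(S)$ for the varifold of $S$. Consider any sequence $M_j = \del E_j$ of stable capillary boundaries in $\R^{n+1}$ with $0 \in \del M_j$. By Theorem \ref{thm:local} and standard compactness theorems \cite{Si83}, after passing to a subsequence:
\begin{itemize}
\item $\mathbf v(M_j)$ converges to an integral varifold $V$;
\item $E_j \cap \Pi$ converges in $L^1_{loc}(\Pi)$ to a set $W$;
\item $\del M_j$ converges locally in the Hausdorff sense to a closed set $\Gamma$.
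\end{itemize}
By \cite{ScSi}, the convergence is smooth away from $\Gamma$, and $\spt V$ is embedded there.

We call $\bV = V + c\,\mathbf v(\Pi \setminus W)$ the \emph{limit} of the sequence. It determines $V$, because $0 < c < 1$. It is stationary for vector fields tangent to $\Pi$, so its double across $\Pi$ is stationary. By monotonicity, its tangent varifolds at points of $\Pi$ and at infinity are cones. If $\bV$ is itself a cone, then its tangent cones at $x \in \Pi \setminus\{0\}$ are invariant in the direction $x$. By a diagonal argument, tangent cones at points of $\Gamma$ are again limits of sequences of this kind.

Put $\cE(M_j) = \min_e\int_{M_j \cap B_1}F_e^2$. We prove the following claim by induction on $k = 1,\ldots,n$:
\begin{quote}
\emph{If $\bV$ is a cone which is invariant under an $(n-k)$-dimensional subspace $Z \subset \Pi$, then $\cE(M_j) \to 0$.}
\end{quote}
In proving it we may pass to subsequences freely.

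Let $k = 1$. Then $V$ is a finite sum of half-planes with boundary $Z$. Fix $\tau \leq \tau_0$. As in Step 2 of the proof of Theorem \ref{thm:local}, there are points $y_j \in \del M_j \cap B_{1/8}$ and a fixed $\rho > 0$ such that $F_{e^j} \leq \tau$ on $M_j \cap B_\rho(y_j)$, for some unit vectors $e^j \in \Pi$. Let $y_j \to y$. Then $y \in \spt V$ by Lemma \ref{lem:basic}(4), and $V$ has no horizontal part near $y$. Hence $y \in Z$, and none of the half-planes lies in $\Pi$.

The convergence is smooth in $\R^{n+1}_+$, so the normal of each sheet of $M_j$ tends to a constant vector orthogonal to $Z$. Every sheet passes through $B_\rho(y)$, so this vector satisfies $|z - c| \leq \tau/\sqrt\kappa$. As $\tau$ is arbitrary, $\int_{M_j \cap B_1}F_e^2 \to 0$ for $e \in \Pi$ orthogonal to $Z$.

Now let $k \geq 2$, and take $x \in \Gamma \setminus Z$ and $x_j \in \del M_j$ with $x_j \to x$. Let $\bV'$ be a tangent cone of $\bV$ at $x$. By induction, $\cE \to 0$ along every sequence with limit $\bV'$. So we can fix $r > 0$ such that $\cE((M_j - x_j)/r)$ is as small as we like for all large $j$. By Lemma \ref{lem:tilt}, in a fixed ball about $x$ the $M_j$ consist of uniformly Lipschitz minimal graphs over vertical half-planes, with the capillary boundary condition. Estimates for the conormal problem \cite{Li} and Schauder theory give smooth convergence near $x$, up to the boundary.

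Near a point of $\Pi \setminus \Gamma$, the maximum principle shows that $\spt V$ is either empty or equal to $\Pi$. By the previous paragraph, the points of the second type form an open and closed subset of the connected set $\Pi \setminus Z$. If this subset were all of $\Pi \setminus Z$, then $\Gamma \subset Z$. That is incompatible with the two-sided bounds for $|\del M_j|$ in Theorem \ref{thm:local}, since $\dim Z \leq n-2$. So the subset is empty.

Therefore, away from $Z$, the $M_j$ converge smoothly to a properly immersed, two-sided, stable capillary minimal hypersurface $\mathbf C \times Z$. Here $\mathbf C$ is a $k$-dimensional cone with compact link. It is stable, hence flat, because $k < k_s(\theta)$. So $V$ is a sum of capillary half-planes through $0$. They share one boundary, since $\spt V$ is embedded in $\R^{n+1}_+$. As $V$ has no mass on $Z$, we conclude that $\cE(M_j) \to 0$. This proves the claim.

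Finally, apply the case $k = n$ to $M_j = M/R_j$ with $R_j \to \infty$. By Lemma \ref{lem:tilt}, there are unit vectors $e^j$ with $\sup_{M \cap B_{R_j/2}}F_{e^j} \to 0$. Thus $F_e \equiv 0$ on $M$ for a limit $e$ of the $e^j$. Since $M$ is connected, $\nu$ is constant.
\end{proof}

\subsection{The hypotheses of the local estimate}

Three examples show the limits of Theorem \ref{thm:local}.

First, it is false for $\theta = \pi/2$, since $E$ may then be a union of arbitrarily many parallel vertical slabs. In particular, our argument says nothing about area growth for stable minimal hypersurfaces without boundary.

Second, for $\theta \neq \pi/2$ a union of many parallel translates of one capillary half-plane is embedded and stable, and has arbitrarily large area. It is not a stable capillary boundary, because its normals cannot all point out of one set. This is exactly the property used in Lemma \ref{lem:slice}.

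Third, the radius in the area bound cannot be taken to be $1/2$. If $\sin\theta < 1/4$, one can add to the flat wedge in $B_1$ any number of thin horizontal slabs at heights between $\sin\theta$ and $1/4$.

\end{document}
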